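\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vertices}{\operatorname{vert}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Discrete quantitative Helly numbers]{An elementary proof of the tight bounds on discrete quantitative Helly numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantitative Helly number $c(\Z^n,k)$ is the largest size of an irredundant finite family of convex sets with exactly $k$ common integer points. Averkov, Gonz\'alez Merino, Henze, Paschke and Weltge (2016) proved that it has order $k^{(n-1)/(n+1)}$ in each fixed dimension $n$. Their argument rests on Andrews' theorem, the flatness theorem and a volume bound of Lagarias and Ziegler.

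We give a short proof that quotes none of these results and needs no induction on the dimension. It includes a one-page proof of Andrews' theorem, and it lowers the constant in the upper bound from $(3n)^{5n}$ to $16n^3(n+1)^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\N$. A finite family of convex subsets of $\R^n$ without a common integer point has a subfamily of at most $2^n$ sets with the same property. This integer counterpart of Helly's theorem is due to Doignon~\cite{Doignon}; see also Bell~\cite{Bell}, Scarf~\cite{Scarf} and Hoffman~\cite{Hoffman}. The present note deals with families that have a prescribed positive number of common integer points.

\begin{defn}[Quantitative Helly number]
For $k\in\N$, let $c(\Z^n,k)$ be the least $t$ with the following property: every finite family of convex subsets of $\R^n$ with exactly $k$ common integer points has a subfamily of at most $t$ sets with exactly $k$ common integer points.
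\end{defn}

Bell's work~\cite{Bell} gives $c(\Z^n,k)\le(k+2)^n$. Aliev, Bassett, De Loera and Louveaux~\cite{ABDL} obtained a bound that is linear in $k$. Chestnut, Hildebrand and Zenklusen~\cite{CHZ} found a sublinear one, together with a lower bound of order $k^{(n-1)/(n+1)}$ for fixed $n$. The order of growth was settled by Averkov, Gonz\'alez Merino, Henze, Paschke and Weltge~\cite[Thm.~4]{AGHPW}, whose main theorem states that
\begin{equation}\label{eqKnown}
 \left\lfloor (k/(2n))^{\frac1{n+1}}\right\rfloor^{n-1}\le c(\Z^n,k)\le(3n)^{5n}\cdot k^{\frac{n-1}{n+1}}
 \qquad\text{for all } n,k\in\N .
\end{equation}

Their proof of the upper bound passes from convex sets to halfspaces, and from halfspaces to an integral polytope with at most $k$ non-vertex integer points. If this polytope has an integer point deep in its interior, an inequality of Lagarias and Ziegler bounds its volume, and a theorem of Andrews~\cite{Andrews} then bounds the number of its vertices. Otherwise, the flatness theorem allows an induction on $n$.

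Much of the difficulty lies in Andrews' theorem, whose proofs B\'ar\'any~\cite{Barany} regarded as not simple. Dillon~\cite{Dillon} has recently given an accessible account of the proof of Konyagin and Sevast'yanov~\cite{KS}. That proof, which also bounds the number of flags, combines a further induction on the dimension with the reverse isoperimetric inequality and H\"older's inequality.

\subsection*{Our contribution}
We prove the following strengthening of \eqref{eqKnown} from first principles.

\begin{thm}\label{thmMain}
For all $n,k\in\N$,
\[
 \left\lfloor (k/n)^{\frac1{n+1}}\right\rfloor^{n-1}\le c(\Z^n,k)\le 16n^3(n+1)^n\cdot k^{\frac{n-1}{n+1}} .
\]
\end{thm}

This contains \eqref{eqKnown}, since $16n^3(n+1)^n\le(3n)^{n+3}\le(3n)^{5n}$.

Two observations make the proof short. The first is that vertices of an integral polytope that are congruent modulo $n+1$ span the $(n+1)$-fold dilate of an integral polytope $Q$, up to translation. The normalized volume of $Q$ is at most the number of integer points in the relative interior of this dilate. This replaces the flatness theorem, the inequality of Lagarias and Ziegler, and the induction.

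The second is that, at half of the vertices of $Q$, all incident facets have short integer normals. Each such vertex then claims an integral simplex in a small ball, and a comparison of volumes gives Andrews' theorem in the following form.

\begin{thm}\label{thmAndrews}
Every $n$-dimensional integral polytope $Q\subseteq\R^n$ satisfies
\[
 |\vertices(Q)|\le 16n^3\cdot\bigl(n!\vol(Q)\bigr)^{\frac{n-1}{n+1}} .
\]
\end{thm}

Several ingredients come from earlier work.
\begin{itemize}
\item The reduction to polytopes is known; see \cite[Thm.~2]{AGHPW} and \cite[Sect.~2]{CHZ}. We prove it by Bell's expansion argument~\cite{Bell}, applied directly to convex sets.
\item Residue classes have been used in this subject since \cite{Doignon,Bell,Scarf}. The closest use is in \cite{CHZ}, where the midpoints of one class modulo $2$ are counted. Counting points in half-open parallelepipeds is standard in Ehrhart theory~\cite[Ch.~3]{BeckRobins}.
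\item Integer facet normals, with lengths controlled by the areas of the facets, are central to \cite{KS,Dillon}. Choosing a basis of maximal determinant is a classical device.
\item Packing integral simplices into the normal cones is the argument by which Elbassioni, Lotker and Seidel~\cite{ELS} bound the number of vertices of a polyhedron with a small integer constraint matrix.
\item The lower bound simplifies the construction in \cite{AGHPW}. One paraboloid, cut off lexicographically, replaces their two paraboloids and the exact count of integer points.
\end{itemize}
What appears to be new is the way these tools are combined in the two observations above.

\subsection*{Open questions}
It is asked in \cite{AGHPW} whether $c(\Z^n,k)\le C\cdot2^n\cdot k^{(n-1)/(n+1)}$ holds with an absolute constant $C$. Theorem~\ref{thmMain} does not decide this. The only superpolynomial loss in its upper bound is the number $(n+1)^n$ of residue classes.

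\subsection*{Structure, notation and terminology}
Section~\ref{sectPolytopes} contains the reduction to polytopes. Theorems~\ref{thmAndrews} and~\ref{thmMain} are proved in Sections~\ref{sectVolume} and~\ref{sectBounds}, respectively.

We write $\N=\{1,2,\ldots\}$ and $[t]=\{1,\ldots,t\}$. The symbols $\conv$, $\vertices$, $\vol$ and $\sprod{\cdot}{\cdot}$ stand for convex hull, vertex set, volume and the standard inner product. A polytope is \emph{integral} if its vertices are integer points. The empty family of sets has intersection $\R^n$.

Besides basic properties of polytopes, we use two textbook facts. First, a polytope can be triangulated without new vertices. Second, if $a_1,\ldots,a_n\in\Z^n$ are linearly independent, then the parallelepiped $\{\sum_i\lambda_ia_i: 0<\lambda_i\le1\}$ contains exactly $|\det(a_1,\ldots,a_n)|$ integer points, one from each coset of $\Z a_1+\dots+\Z a_n$.

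\section{From convex sets to integral polytopes}\label{sectPolytopes}

We call a family of convex sets \emph{irredundant} if omitting any one member enlarges the set of common integer points. The purpose of this section is to turn the members of such a family into the vertices of a polytope.

\begin{lem}\label{lemPolytope}
Let $k,t\in\N$, and let $C_1,\ldots,C_t\subseteq\R^n$ be an irredundant family of convex sets with exactly $k$ common integer points. Then some integral polytope has exactly $t$ vertices and contains at most $k$ other integer points.
\end{lem}

\begin{proof}
Let $X$ be the set of common integer points. For each $i\in[t]$, pick $s_i\in\Z^n\setminus X$ lying in all $C_j$ with $j\ne i$, and put $F:=\Z^n\cap\conv(X\cup\{s_1,\ldots,s_t\})$. Consider the tuples $(K_1,\ldots,K_t)$ of polytopes with vertices in $F$ such that
\[
 F\cap C_i\subseteq K_i\ \text{ for all } i\in[t]\qquad\text{and}\qquad F\cap K_1\cap\dots\cap K_t=X .
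\]
There are finitely many, and $K_i=\conv(F\cap C_i)$ gives one of them. Fix such a tuple in which no $K_i$ can be enlarged.

The point $s_i$ lies in all $K_j$ with $j\ne i$ but not in $X$, so $s_i\in F\setminus K_i$. Let $v_i$ be a point of $F\setminus K_i$ nearest to $K_i$, and let $K_i':=\conv(K_i\cup\{v_i\})$. All points of $K_i'$ other than $v_i$ are strictly nearer to $K_i$ than $v_i$ is. Hence
\begin{equation}\label{eqOnePoint}
 F\cap K_i'=(F\cap K_i)\cup\{v_i\}.
\end{equation}
It follows that $v_i\in K_j$ for all $j\ne i$, since otherwise $K_i$ could be enlarged to $K_i'$.

Thus $K_i$ contains every $v_j$ with $j\neq i$, but not $v_i$. Consequently, $P:=\conv\{v_1,\ldots,v_t\}$ has exactly $t$ vertices and is contained in every $K_i'$. A non-vertex integer point of $P$ belongs to $F$, hence by \eqref{eqOnePoint} to every $K_i$, and hence to $X$.
\end{proof}

\section{An upper bound in terms of the volume}\label{sectVolume}

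This section is devoted to Andrews' theorem. We choose a norm adapted to the polytope, show that the facet normals are short on average, and compare volumes.

\begin{proof}[Proof of Theorem~\ref{thmAndrews}]
Put $N:=|\vertices(Q)|$ and $\Delta:=n!\vol(Q)$. After an integer translation, $0$ is a vertex of $Q$. Choose vertices $b_1,\ldots,b_n$ for which $D:=|\det(b_1,\ldots,b_n)|$ is largest; then $D>0$. By Cramer's rule, every vertex of $Q$ has the form $\sum_i\lambda_ib_i$ with $|\lambda_i|\le1$. So $\vol(Q)\le2^nD$, and
\begin{equation}\label{eqD}
 \Delta\le(2n)^nD .
\end{equation}
We use the norm
\[
 \|u\|:=\sum_{i=1}^n|\sprod{u}{b_i}| .
\]
Its ball of radius $r$ is a cross-polytope of volume $(2r)^n/(n!\,D)$.

Triangulate each facet of $Q$ without new vertices, and let $\cT$ be the set of all resulting $(n-1)$-simplices. For $T\in\cT$ with vertices $w_1,\ldots,w_n$, consider
\[
 f_T(x):=\pm\det(w_1-x,\,w_2-w_1,\ldots,w_n-w_1).
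\]
This affine function has integer coefficients and vanishes precisely on the hyperplane spanned by $T$. Choose the sign so that $f_T\ge0$ on $Q$. Then
\[
 f_T(x)=f_T(0)-\sprod{u_T}{x},
\]
where $u_T\in\Z^n\setminus\{0\}$ is an outer normal of the facet containing $T$.

For $x\in Q$, the possibly degenerate pyramids $\conv(T\cup\{x\})$ have volumes $f_T(x)/n!$ and cover $Q$ with disjoint interiors. Therefore $\sum_{T\in\cT}f_T(x)=\Delta$. Applying this to $x=0,b_1,\ldots,b_n$, we get
\begin{equation}\label{eqSum}
 \sum_{T\in\cT}\|u_T\|=\sum_{i=1}^n\sum_{T\in\cT}|f_T(0)-f_T(b_i)|
 \le\sum_{i=1}^n\sum_{T\in\cT}\bigl(f_T(0)+f_T(b_i)\bigr)=2n\Delta .
\end{equation}
Let $r:=4n^2\Delta/N$. By \eqref{eqSum}, at most $N/(2n)$ simplices $T$ satisfy $\|u_T\|>r$, and together they have at most $N/2$ vertices. Call the other vertices of $Q$ \emph{good}. There are at least $N/2$ of them.

Let $v$ be good. Each facet through $v$ contains some $T\in\cT$ with vertex $v$, and so it has an integer outer normal of norm at most $r$. Since $v$ is a vertex, we can select $n$ linearly independent vectors among these normals. Together with $0$, they span an integral simplex $S_v$, which has volume at least $1/n!$ and lies in the ball $\{u:\|u\|\le r\}$.

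For every $u\in S_v$, the function $\sprod{u}{\cdot}$ attains its maximum over $Q$ at $v$. For distinct good vertices $v$ and $w$, the set $S_v\cap S_w$ is therefore orthogonal to $v-w$ and has volume zero. Comparing volumes and using \eqref{eqD}, we obtain
\[
 \frac N2\le\frac{(2r)^n}{D}\le\left(\frac{8n^2\Delta}{N}\right)^{n}\frac{(2n)^n}{\Delta}.
\]
Hence $N^{n+1}\le2(16n^3)^n\Delta^{n-1}\le(16n^3)^{n+1}\Delta^{n-1}$, as required.
\end{proof}

\section{Bounds on the quantitative Helly number}\label{sectBounds}

We can now establish the two inequalities of Theorem~\ref{thmMain}, beginning with the upper one.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmMain}]
Given a finite family of convex sets with exactly $k$ common integer points, pass to a minimal subfamily with this property, and let $t$ be its size. This subfamily is irredundant, so Lemma~\ref{lemPolytope} provides an integral polytope $P$ with $t$ vertices and at most $k$ other integer points.

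Some set $W$ of at least $t/(n+1)^n$ vertices of $P$ lies in one residue class modulo $(n+1)\Z^n$. After an integer translation we have $0\in W$. Then
\[
 Q:=\tfrac1{n+1}\conv(W)
\]
is an integral polytope with $|W|$ vertices. Let $d:=\dim(Q)$. If $d=0$, then $t\le(n+1)^n$ and we are done. Otherwise, identify the linear hull of $Q$ with $\R^d$ in such a way that its integer points become $\Z^d$. Volumes and interiors are now taken in $\R^d$.

Triangulate $Q$ into integral $d$-simplices. For such a simplex $T$, with vertices $w_0,\ldots,w_d$, the parallelepiped
\[
 \Bigl\{(n+1)w_0+\sum_{i=1}^d\lambda_i(w_i-w_0)\ :\ 0<\lambda_1,\ldots,\lambda_d\le1\Bigr\}
\]
contains exactly $d!\vol(T)$ integer points. It lies in the interior of $(n+1)T$, because the $\lambda_i$ are positive and their sum is less than $n+1$. The interiors of the simplices $(n+1)T$ are pairwise disjoint subsets of $P$, and they contain no vertex of $P$ since $d\ge1$. Summing over $T$ gives
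\[
 d!\vol(Q)\le k .
\]
Theorem~\ref{thmAndrews}, applied in dimension $d$, now yields
\[
 \frac{t}{(n+1)^n}\le|W|\le16d^3\cdot k^{\frac{d-1}{d+1}}\le16n^3\cdot k^{\frac{n-1}{n+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmMain}]
Let $q:=\max\{1,\lfloor(k/n)^{1/(n+1)}\rfloor\}$ and $h:=(n-1)(q-1)^2$. Then $hq^{n-1}\le k$, since either $h=0$ or $nq^{n+1}\le k$. Consider
\begin{align*}
 K&:=\{(y,x)\in\R\times[0,q-1]^{n-1} : y\ge\sprod{x}{x}\},\\
 V&:=\{(\sprod{x}{x},x) : x\in\{0,\ldots,q-1\}^{n-1}\}.
\end{align*}
As $\sprod{x}{x}$ is strictly convex in $x$, the set $K$ is convex and the $q^{n-1}$ points of $V$ are extreme points of $K$.

The set $K$ has infinitely many integer points, but only finitely many below any given height $y$. List them in increasing lexicographic order, comparing $y$ first, and let $z$ be the point in position $k+q^{n-1}$. The set
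\[
 C:=\{p\in K : p\text{ is lexicographically at most }z\}
\]
is convex and contains exactly $k+q^{n-1}$ integer points. At most $(h+1)q^{n-1}\le k+q^{n-1}$ integer points of $K$ satisfy $y\le h$, so all of them lie in $C$. In particular, $V\subseteq C$.

The sets $C\setminus\{v\}$ with $v\in V$ are convex, because each $v$ is extreme, and they have exactly $k$ common integer points. A subfamily that omits $C\setminus\{v\}$ has $v$ as an additional common integer point. Hence $c(\Z^n,k)\ge|V|=q^{n-1}$.
\end{proof}

\end{document}
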